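\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Tight Bounds for Reflex Edge Guards in 2-Reflex Orthogonal Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal polyhedron is \emph{2-reflex} if its reflex edges use at most two of the three coordinate directions. Viglietta proved that a non-convex 2-reflex polyhedron with $m$ edges and genus $g$ is guarded by $\lfloor (m-4)/8\rfloor+g$ of its reflex edges. He conjectured the bound $\lfloor m/12+g/2\rfloor$ for all non-convex orthogonal polyhedra.

We prove that, in the 2-reflex case,
$$\left\lfloor\frac{2m+10g-1}{23}\right\rfloor$$
reflex edge guards always suffice, and that this many may be needed for every $g$ and every $m\geqslant 41g+265$. In particular, the conjecture is false. It becomes true for 2-reflex polyhedra once a single local configuration is excluded. The guards may be open or closed, and they can be found in $O(n\log n)$ time.

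We also show that Viglietta's bound $\lfloor (r-g)/2\rfloor+1$, where $r$ counts the reflex edges, is tight in every genus. Finally, our upper bound does not extend to reflex edges in three directions: there, $(2m-3)/21$ guards may be needed in genus~$0$.
\end{abstract}

\section{Introduction}\label{s:1}

\subsection*{Background}

An Art Gallery theorem determines how many guards it takes, in the worst case, to see all of a region of given complexity. For simple polygons with $n$ vertices the answer is $\lfloor n/3\rfloor$ (see~\cite{chvatal}), and for simple orthogonal polygons it is $\lfloor n/4\rfloor$ (see~\cite{kkk}). In three dimensions, the vertices of an orthogonal polyhedron may fail to see its interior, and a superlinear number of point guards may be required (see~\cite[Chapter~10]{art}). Linear bounds are recovered with \emph{edge guards}, where an edge guards every point that is seen by at least one of its points.

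Cano, T\'oth and Urrutia showed in~\cite{cano} that $27m/32$ edge guards are enough for any polyhedron with $m$ edges. In the orthogonal case, Urrutia gave in~\cite{urrutia} the upper bound $\lfloor m/6\rfloor$ and examples requiring about $m/12$ guards, and he conjectured that $m/12+O(1)$ is the answer in genus~$0$. Benbernou et al.\ lowered the leading term of the upper bound to $11m/72$ in~\cite{cccg}. Their result holds for \emph{open} edge guards, which may not use their endpoints.

In~\cite{thesis,viglietta}, Viglietta required the guards to be \emph{reflex} edges, and studied the \emph{2-reflex} orthogonal polyhedra, whose reflex edges run in at most two directions. The main theorem of~\cite{viglietta} states that such a polyhedron, with $n$ vertices, $m$ edges, $r>0$ reflex edges and genus $g$, has a guarding set of at most
\begin{equation}\label{e:old}
\min\left\{\left\lfloor\frac{r-g}{2}\right\rfloor+1,\ \left\lfloor\frac{m-4}{8}\right\rfloor+g\right\}
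\end{equation}
reflex edges, computable in $O(n\log n)$ time. We know of no later improvement for this class. The first term was shown to be tight for $g=0$, and its tightness for $g>0$ was left open. For the second term the lower bound was $\lfloor m/12\rfloor$, and the following strengthening of Urrutia's conjecture was proposed.

\begin{conjecture}[Viglietta]\label{c:main}
At most $\lfloor m/12+g/2\rfloor$ reflex edges, open or closed, are needed to guard a non-convex orthogonal polyhedron with $m$ edges and genus $g$.
\end{conjecture}

The conjecture is verified in~\cite{viglietta} for prisms and for a class of 2-reflex polyhedra called stacks.

\subsection*{Our contributions}

We replace the second term of~\eqref{e:old} with the optimal one.

\begin{theorem}\label{t:main}
Let $\mathcal P$ be a 2-reflex orthogonal polyhedron with $n$ vertices, $m$ edges, $r>0$ reflex edges and genus $g$. In $O(n\log n)$ time one can find at most
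$$\min\left\{\left\lfloor\frac{r-g}{2}\right\rfloor+1,\ \left\lfloor\frac{2m+10g-1}{23}\right\rfloor\right\}$$
open reflex edges that guard $\mathcal P$.

Both terms are tight for every $g\geqslant0$, even for closed guards: the first for every $r\geqslant 7g+2$, and the second for every $m\geqslant 41g+265$.
\end{theorem}

The new term never exceeds the old one. The coefficient of $m$ drops from $1/8$ to $2/23$, and that of $g$ from $1$ to $10/23$. As $2/23>1/12$, Conjecture~\ref{c:main} fails by a linear amount already in genus~$0$. Our smallest 2-reflex counterexample is a union of four boxes that has $35$ edges and needs three reflex edge guards.

Among 2-reflex polyhedra, the failure is caused by just one of the twenty types of contact between boxes listed in~\cite{viglietta}. In its absence, and in particular if all vertices have degree~$3$, we prove the conjectured bound, which is then tight in every genus (Theorem~\ref{t:untwisted}). With reflex edges in three directions, the conjecture fails even if all vertices have degree~$3$, and the coefficient of $m$ is at least $2/21$ (Theorem~\ref{t:general}). So the hypothesis that $\mathcal P$ is 2-reflex cannot be dropped from Theorem~\ref{t:main}.

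Our lower bounds depend on the guards being reflex edges. They do not settle Urrutia's conjecture, which allows convex edges as well.

\subsection*{Proof outline}

We start from Viglietta's partition of a 2-reflex polyhedron into boxes called \emph{bricks}, recalled in Section~\ref{s:2}. His proof goes on to cut the polyhedron into simpler ones. We instead construct, in Section~\ref{s:3}, a graph $\Gamma$ whose \emph{edges} are the bricks, such that all the bricks at any one vertex are guarded by a single reflex edge. Every vertex cover of $\Gamma$ thus gives a guarding set. The idea of guarding by vertex covers was used for orthogonal polygons by Michael and Pinciu in~\cite{mp}, whose graphs consist of diagonals of a convex quadrangulation. Our graph is obtained by rewiring the incidences between bricks and their contacts. The rewiring exploits the fact that a reflex edge can see through a sequence of nested bricks, as it does in the ``castles'' of~\cite{viglietta}.

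The first term of Theorem~\ref{t:main} follows from $\Gamma$ at once. The second needs two more ingredients. One is that $\Gamma$ is triangle-free, which determines the coefficient of $g$. The other is a treatment of the exceptional contacts as additional \emph{links} between edges of $\Gamma$, which determines the coefficient of $m$. In Section~\ref{s:4} we combine them in a potential that starts at no more than $2m+10g-1$ and drops by at least $23$ per guard.

All the lower bounds come from one family of staircase-shaped corridors, described at the end of Section~\ref{s:3}. Section~\ref{s:5} deals with the running time, and Section~\ref{s:6} with general orthogonal polyhedra.

\section{Definitions}\label{s:2}

We follow the conventions of~\cite{viglietta}. An \emph{orthogonal polyhedron} $\mathcal P$ is a finite union of axis-parallel boxes that is a connected 3-manifold with boundary. Two points \emph{see} each other if the segment joining them lies in $\mathcal P$. Each edge of $\mathcal P$ is either convex or reflex along its whole length. The $z$ direction is \emph{vertical}, and $\mathcal P$ is \emph{2-reflex} if, after permuting the axes if necessary, no reflex edge is vertical. In all our upper bounds, $\mathcal P$ is 2-reflex and not convex.

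We use the following facts from~\cite[Section~2]{viglietta}. The surface of $\mathcal P$ is connected. A horizontal section of $\mathcal P$ that avoids the vertices consists of pairwise disjoint rectangles. Sweeping these rectangles vertically, for as long as they remain components of the section, partitions $\mathcal P$ into boxes called \emph{bricks}. If two bricks meet, then one stands on the other, and their intersection is a non-degenerate horizontal rectangle, which we call a \emph{contact}. No point lies in three bricks, so the contacts are pairwise disjoint.

The \emph{footprint} $F(B)$ of a brick $B$ is its projection on the $xy$ plane. We name the corners of horizontal rectangles SW, SE, NW and NE. Two bricks in contact have different footprints. A side of their contact is \emph{flush} if neither footprint extends beyond it. Otherwise exactly one footprint does, and the side is a reflex edge of $\mathcal P$. All reflex edges arise in this way. A corner of the contact is \emph{flush} if both sides through it are flush. It is a \emph{crossing} if one footprint extends beyond one of these sides and the other footprint extends beyond the other.

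There are three kinds of contacts with a flush corner.
\begin{itemize}
\item A \emph{primitive} contact has three flush sides. It has two flush corners and no crossing.
\item A \emph{corner} contact has two adjacent flush sides, and the same footprint extends beyond the other two. It has one flush corner and no crossing.
\item A \emph{twisted} contact has two adjacent flush sides, and different footprints extend beyond the other two. It has one flush corner and one crossing.
\end{itemize}
In~\cite[Figure~2]{viglietta} these are, respectively, types (d) and (i), types (c) and (h), and type (t). At a primitive or corner contact, one footprint contains the other. A twisted contact contains exactly two corners of each of the two faces that meet there, and these corners are adjacent. Its two reflex sides are perpendicular.

Let $N$ be the number of bricks. Let $p$, $q$ and $t$ be the numbers of primitive, corner and twisted contacts, and let $o$ be the number of all other contacts.

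\begin{lemma}\label{l:count}
We have
$$m\geqslant 12N-6p-3q-t,\qquad r\geqslant p+2(q+t+o),\qquad g=p+q+t+o-N+1.$$
\end{lemma}
\begin{proof}
Taken separately, the bricks have total vertex degree $24N$. Assembling them affects vertices only at the corners of contacts. At a flush corner, two vertices of degree~$3$ disappear. At a crossing, a vertex of degree~$4$ appears. Any other corner of a contact is a vertex of exactly one brick, and has degree~$3$ in $\mathcal P$. Hence, if there are $f$ flush corners and $f'$ crossings,
\begin{equation}\label{e:m}
m=12N-3f+2f'.
\end{equation}
The first inequality follows. The second holds because every non-primitive contact has at least two reflex sides. Finally, inclusion--exclusion gives the Euler characteristic $\chi(\mathcal P)=N-(p+q+t+o)$, and $2-2g=\chi(\partial\mathcal P)=2\chi(\mathcal P)$.
\end{proof}

\begin{remark}\label{r:convex}
If convex edges are allowed, $\lfloor m/12\rfloor$ guards suffice for $\mathcal P$ in any genus. Indeed, by~\eqref{e:m} there are $4N-f\leqslant m/3$ vertical edges. They fall into the four classes SW, SE, NW and NE, and every brick has a vertical side on an edge of each class.
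\end{remark}

A reflex edge $e$ \emph{covers} a brick $B$ if some box contained in $\mathcal P$ contains both $B$ and a part of $e$ of positive length. In that case $e$ guards all of $B$, even as an open guard. Every reflex side of a contact covers the two bricks of that contact. More generally, we have the following.

\begin{lemma}\label{l:shaft}
Let $B_0,\dots,B_{j+1}$ be bricks, each standing on the previous one or each lying under the previous one, with $F(B_0)\subseteq F(B_i)$ for all $i\leqslant j$. Let $e$ be a reflex side of the contact of $B_j$ and $B_{j+1}$. If the projection of $e$ meets $F(B_0)$ in a segment of positive length, then $e$ covers $B_0$.
\end{lemma}
\begin{proof}
Use the box with footprint $F(B_0)$ that spans the heights of $B_0,\dots,B_j$.
\end{proof}

We call the SW and NE corners \emph{marked}. After reflecting $\mathcal P$ if necessary, we may assume that $q=q_1+q_2$ with
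\begin{equation}\label{e:half}
q_1\geqslant q_2,
\end{equation}
where $q_1$ counts the corner contacts whose flush corner is marked. These $q_1$ contacts and all the primitive contacts are called \emph{joints}. A joint has exactly one marked flush corner, and the name of that corner, SW or NE, is its \emph{label}. The brick with the larger footprint is the \emph{parent} of the joint, and the other one is its \emph{child}. We also call these two bricks parent and child of each other. These words will refer to joints only.

A brick $B$ has four \emph{marked vertices}, two on its top face and two on its bottom face. A joint with child $B$ fills a face of $B$, and so contains two of them. A joint with parent $B$, or a twisted contact of $B$, contains exactly one. In particular, two children on the same face of $B$ have joints with different labels.

A \emph{fork} is a brick with a parent and two children. The two children lie on the face opposite to the parent, and the three joints contain all four marked vertices of the fork.

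\section{Bounds in terms of $r$}\label{s:3}

In this section we construct the graph $\Gamma$. We use it to give a new proof of Viglietta's bound in terms of $r$, and then show that this bound is tight in every genus.

Let $I_0$ be the bipartite graph whose nodes are the bricks and the joints, each joint being adjacent to its parent and to its child. Its edges are called \emph{incidences}. We are going to modify $I_0$ until every brick has exactly two incidences, so that it can be read as an edge.

Let $Y_1$ be a child of $Y_0$, by a joint $b_1$ with label $c$. As long as $Y_j$ is a fork ($j\geqslant1$), let $b_{j+1}$ be the joint with parent $Y_j$ and label $c$, and let $Y_{j+1}$ be its child. Footprints shrink, so we arrive at a brick $Y_\nu$ that is not a fork. The sequence $b_1,Y_1,\dots,b_\nu,Y_\nu$ is a \emph{chain from $Y_0$} with label $c$. The footprints of $Y_0,\dots,Y_\nu$ share their corner $c$, and the chain runs steadily upward or steadily downward.

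A \emph{junction at $M$} is a pair $(M,c)$, consisting of a brick and a label, of one of the two kinds below. For each kind we single out a chain $b_1,Y_1,\dots,b_\nu,Y_\nu$ from $Y_0=M$, assign to each $Y_j$ with $j\geqslant 1$ a joint called its \emph{host}, and define a path $\Pi$ in $I_0$.
\begin{itemize}
\item[(J1)] $M$ is a fork, and $c$ is not the label of the joint $a$ between $M$ and its parent. We take the chain from $M$ with label $c$. The host of every $Y_j$ is $a$, and
$$\Pi=(a,M,b_1,Y_1,\dots,b_\nu,Y_\nu).$$
\item[(J2)] $M$ is the parent of two joints with label $c$, necessarily on opposite faces. They start two chains, $a_1,X_1,\dots,a_\mu,X_\mu$ and $b_1,Y_1,\dots,b_\nu,Y_\nu$, which we name so that $F(Y_\nu)$ is not a proper subset of $F(X_\mu)$. The host of $Y_j$ is $a_i$, where $i\geqslant1$ is the least index such that $F(Y_j)$ is not a proper subset of $F(X_i)$. This index exists because $F(Y_j)\supseteq F(Y_\nu)$. We set
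$$\Pi=(X_\mu,a_\mu,\dots,X_1,a_1,M,b_1,Y_1,\dots,b_\nu,Y_\nu).$$
\end{itemize}

\begin{lemma}\label{l:host}
The chains of the junctions have pairwise disjoint sets of joints. In {\rm(J1)}, every reflex side of $a$ covers $Y_1,\dots,Y_\nu$. In {\rm(J2)}, each $a_i$ has a reflex side that covers all those $Y_j$ whose host is $a_i$.
\end{lemma}
\begin{proof}
Let $b$ be a joint with label $c$ and parent $D$. Suppose that $D$ is a fork and that the joint $b'$ between $D$ and its parent has label $c$. Then $(D,c)$ is not a junction, so $b$ can occur in the chain of a junction only as the joint following $b'$. In every other case, $b$ can only be the first joint of a chain. Tracing backward, we see that $b$ determines the first joint of its chain, and hence the chain.

In (J1), every reflex side of $a$ projects to a side of $F(M)$ that avoids the flush marked corner, and therefore ends at the opposite corner $c$. Each $F(Y_j)$ lies in $F(M)$ and has this corner, so Lemma~\ref{l:shaft} applies.

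In (J2), put $X_0=M$ and choose coordinates in which the footprints of both chains have the form $[0,u]\times[0,v]$. Let $F(X_i)=[0,u_i]\times[0,v_i]$. If $Y_j$ has host $a_i$, then $F(Y_j)$ lies in the footprints of $Y_{j-1},\dots,Y_1,X_0,\dots,X_{i-1}$. By Lemma~\ref{l:shaft}, it is enough to find a reflex side of $a_i$ whose projection meets the smallest such footprint $F(Y_j)$ in positive length. If $F(Y_j)=F(X_i)$, any reflex side will do. Otherwise $F(Y_j)\not\subseteq F(X_i)$, and we may assume that $F(Y_j)$ extends beyond $u_i$ in the first coordinate. Then so does $F(X_{i-1})$. Thus the side $\{u_i\}\times[0,v_i]$ is reflex, and it meets $F(Y_j)$ in positive length.
\end{proof}

To rule out short cycles in $\Gamma$ we need one more observation. A path of $I_0$ between two bricks is \emph{ascending} if each of its bricks stands on the previous one. A \emph{ridge} is an ascending path along which the footprints first grow and then shrink, where either phase may be empty.

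\begin{lemma}\label{l:ridge}
A ridge is the only ascending path between its two end bricks.
\end{lemma}
\begin{proof}
Suppose that another ascending path first leaves the ridge at a brick $U$, and next meets it at a brick $T$. Then the top face of $U$ carries two joints. Neither fills that face, so both have parent $U$. In the same way, both joints entering $T$ have parent $T$. Along the ridge, the footprint therefore shrinks on leaving $U$ and grows on entering $T$, which is impossible.
\end{proof}

At each junction in turn we now perform the following \emph{rewiring}:
\begin{quote}
Remove the incidences $b_jY_{j-1}$ for $1\leqslant j\leqslant\nu$. Remove the node $b_\nu$ and the incidence $b_\nu Y_\nu$. For $1\leqslant j\leqslant \nu$, add an incidence between $Y_j$ and its host.
\end{quote}
Multiple incidences are allowed for the moment.

The rewirings do not interfere with each other. Each one removes only incidences at joints of its own chain, and these chains share no joint. The only incidence of a path $\Pi$ that is not at a joint of its own chains is $aM$ in (J1). It is never removed, because $M$ is the child of $a$ and is a fork. So every path $\Pi$ is intact when its turn comes. Moreover, $b_\nu$ is not a host at any junction, because it lies in no other chain and its child is not a fork. Thus it has no further incidences when it is removed.

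Each rewiring replaces the edges of $\Pi$ with a tree on the nodes of $\Pi$ other than $b_\nu$: every $Y_j$ hangs from its host, and every $b_j$ with $j<\nu$ hangs from $Y_j$. The degree of $M$ drops by one, and all other bricks keep their degrees.

Let a brick $B$ have $d(B)$ joints and $j(B)$ junctions, so that its final degree is $d(B)-j(B)$. This number is at most~$2$. If $B$ has no parent, each label contributes at most~$1$ to it. If $B$ has a parent, then either $d(B)\leqslant2$, or $B$ is a fork, with $d(B)=3$ and $j(B)=1$. We attach $2-d(B)+j(B)$ new \emph{dummy} nodes to $B$ alone.

Every brick now has two incidences. We let $\Gamma$ be the graph whose vertices are the surviving joints and the dummy nodes, and in which each brick is an edge between the two nodes incident to it.

\begin{lemma}\label{l:gamma}
The graph $\Gamma$ has the following properties.
\begin{itemize}
\item[(i)] It has $N$ edges and $2N-p-q_1$ vertices, none of them isolated.
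\item[(ii)] Two bricks lie in the same component of $\Gamma$ if and only if they lie in the same component of $I_0$.
\item[(iii)] For each vertex, some reflex edge covers all the bricks incident to it.
\item[(iv)] It has no loops, parallel edges or triangles.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $E=p+q_1$ be the number of joints. Each junction removes one of them, so the number of vertices is
$$E-\sum_B j(B)+\sum_B\bigl(2-d(B)+j(B)\bigr)=2N-E.$$
A surviving joint is still incident to its child, so it is not isolated.

(ii) Replacing $\Pi$ with a tree does not change which bricks are connected.

(iii) For a dummy node at $B$, take a reflex side of any contact of $B$. Now let $a$ be a surviving joint with child $X$. A brick incident to $a$ is one of the following: a brick of the contact $a$ itself; a brick hosted by $a$ at the junction of kind (J1) at $X$, if $X$ is a fork; or a brick hosted by $a$ at a junction of kind (J2). By Lemma~\ref{l:host}, every reflex side of $a$ covers the bricks of the first two sorts. By the same lemma, those of the third sort come from a single junction, and one reflex side covers them all.

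(iv) We first note that all the bricks incident to a surviving joint $a$ lie on one ridge through $a$. On the side of the child $X$, follow the chain of the junction at $X$, if $X$ is a fork. On the side of the parent, if $a$ is the joint $a_i$ of a junction of kind (J2), follow $\Pi$ through $X_{i-1},\dots,X_0=M,Y_1,\dots,Y_\nu$; otherwise stop at the parent. The resulting path is vertically monotone, and its footprints first grow and then shrink.

Define the \emph{route} of an original incidence to be that incidence itself, and the route of an incidence added by a rewiring to be the subpath of $\Pi$ with the same ends. Routes are sets of edges of $I_0$, and we add them modulo~$2$. Call a set of incidences \emph{even} if every node has even degree in it. We claim that, at every stage of the rewiring,
\begin{equation}\label{e:routes}
\text{the routes of a non-empty even set have non-zero sum.}
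\end{equation}
This is clear for $I_0$. Let $Z$ be a non-empty even set just after some rewiring. Replace each edge of $Z$ in the new tree with its route, which is a subpath of $\Pi$, and reduce modulo~$2$. We get an even set $Z'$ of the previous graph, with the same sum of routes. A tree contains no non-empty even set, so $Z$ has an edge outside the new tree, and this edge also belongs to $Z'$. Hence $Z'$ is non-empty, and \eqref{e:routes} follows by induction.

A cycle of $\Gamma$ avoids the dummy nodes and gives a non-empty even set of incidences. At each of its vertices, the two routes lie on the ridge described above. Their sum is the part of that ridge between the two bricks concerned, which is again a ridge. For a loop, this sum is zero. For two parallel edges we get two ridges with the same ends, which cancel by Lemma~\ref{l:ridge}. For a triangle we get three bricks pairwise joined by ridges, and we can name them $A$, $B$, $C$ from bottom to top. The ridges from $A$ to $B$ and from $B$ to $C$ form an ascending path, which by Lemma~\ref{l:ridge} is the ridge from $A$ to $C$. In each case the sum of the routes is zero, contrary to~\eqref{e:routes}.
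\end{proof}

\begin{lemma}\label{l:half}
$\mathcal P$ is guarded by at most $(N+1+q_2+t+o)/2$ open reflex edges.
\end{lemma}
\begin{proof}
Consider a component of $\Gamma$ with $V'$ vertices and $N'$ edges, and properly 2-color a spanning tree of it. Each color class becomes a vertex cover if we add one end of every edge that lies within the other class. The two covers have total size at most $V'+(N'-V'+1)$, so one has size at most $(N'+1)/2$.

Since $\mathcal P$ is connected and $q_2+t+o$ contacts are not joints, $\Gamma$ has at most $1+q_2+t+o$ components. We sum over them and apply Lemma~\ref{l:gamma}(iii).
\end{proof}

By Lemma~\ref{l:count}, $r-g+2\geqslant N+1+q+t+o$. So Lemma~\ref{l:half} recovers the bound $\lfloor(r-g)/2\rfloor+1$ of~\cite{viglietta}.

\subsection*{Lower bounds}

The following construction serves all our lower bounds. Fix $h\geqslant1$. In the $xz$ plane, draw a staircase path of $h+1$ segments of length $1000$, running alternately in the directions $+x$ and $+z$. Adding the square $[-4,4]^2$ to the segments gives \emph{corridors} $C_0,\dots,C_h$. At each of the $h$ bends we use local coordinates $(\xi,\zeta)$, obtained from $(x,z)$ by a translation and sign changes, in which the two corridors are $[0,1008]\times[0,8]$ and $[0,8]\times[0,1008]$. There we add the \emph{room} $[0,20]^2$ (see Figure~\ref{f:lower}). The resulting polygon has $4h+4$ vertices. Its reflex vertices are the points $(20,8)$ and $(8,20)$ of the rooms. Each lies on exactly one corridor, and each corridor has at most two.

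\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.09]
\fill[black!10] (0,0)--(44,0)--(44,8)--(20,8)--(20,20)--(16,20)--(16,40)--(15,40)--(15,20)--(8,20)--(8,46)--(0,46)--cycle;
\draw (44,0)--(0,0)--(0,46);
\draw (8,46)--(8,20)--(15,20)--(15,40)--(16,40)--(16,20)--(20,20)--(20,8)--(44,8);
\fill (19,20) rectangle (20,21);
\node[right] at (20,21) {\small bar};
\node[right] at (16,36) {\small post};
\node at (11,12) {\small room};
\begin{scope}[shift={(85,23)},scale=4]
\fill[black!10] (-4,-5.75) rectangle (4,5.75);
\draw (-4,-5.75)--(-4,5.75);
\draw (4,-5.75)--(4,5.75);
\filldraw[fill=white] (-1,-1)--(1,-1)--(1,0)--(0,0)--(0,1)--(-1,1)--cycle;
\fill (0,0) circle (0.15);
\fill (-0.5,1) circle (0.15);
\fill (-1,0) circle (0.15);
\fill (0,-1) circle (0.15);
\fill (1,-0.5) circle (0.15);
\end{scope}
\end{tikzpicture}
\caption{Projections on the $xz$ plane. Left: a room with a post and a bar. Right: a hole in a corridor, with its five witnesses.}
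\label{f:lower}
\end{figure}

We modify the polygon in two ways.
\begin{itemize}
\item To $s\leqslant h$ of the rooms we attach a \emph{post} $[15,16]\times[20,40]$.
\item In $g\leqslant h+1$ of the corridors we make a \emph{hole}. Take axis-parallel coordinates $(u,w)$ centered at the middle of the corridor, with signs chosen so that the quadrant $u,w\geqslant0$ contains none of the reflex vertices on that corridor. Remove the interior of the hexagon $[-1,1]^2\setminus(0,1]^2$.
\end{itemize}
Next we extrude the polygon over $0\leqslant y\leqslant1$, and attach two kinds of boxes, given in the coordinates $(\xi,y,\zeta)$.
\begin{itemize}
\item To $b$ of the rooms we attach a \emph{bar} $[19,20]\times[0,10]\times[20,21]$.
\item To $d$ of the rooms without a bar we attach a \emph{tower} $[19,20]\times[1,10]\times[19,20]$.
\end{itemize}
We call the result $\mathcal Q(h,g,s,b,d)$. It has genus $g$, and it is 2-reflex if $d=0$.

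The prism has $3(4h+4+4s+6g)$ edges. A bar meets its room in a twisted contact, so it adds $11$ edges by~\eqref{e:m}. A tower removes one vertex of degree~$3$ and creates seven, so it adds $9$ edges. Each of the two adds two reflex edges. Therefore
\begin{equation}\label{e:Q}
m=12+12h+18g+12s+11b+9d,\qquad r=2(h+s+b+d)+5g.
\end{equation}

\begin{lemma}\label{l:lower}
Guarding $\mathcal Q(h,g,s,b,d)$ takes at least $h+1+2g+s+b+d$ closed reflex edges.
\end{lemma}
\begin{proof}
Every reflex edge belongs to exactly one bar, tower, post or corridor, where the edges of a corridor are those that project into it. In each of these parts we choose \emph{witness} points that see no reflex edge of another part. We use the fact that two points that see each other also do so in the projection of $\mathcal Q$ on the $xz$ plane. Witnesses given in that plane are placed at $y=1/2$.

For a bar or tower, take the center of its face $y=10$. All reflex edges lie in $0\leqslant y\leqslant1$, and a sight line from the witness stays in its box until $y=1$. Along the whole sight line, $\xi$ and $\zeta$ thus change by at most $\frac12\cdot\frac{10}9<1$. Only the two reflex edges of that bar or tower are within this range.

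For a post, take the point $(15.5,40)$. It sees only points of the post and of its room with $|\xi-15.5|\leqslant1$, and hence only the two reflex edges of the post.

For a corridor, consider any point that differs from its center by at most $1$ in each coordinate. In the coordinates of an adjacent room, say that the corridor is $[0,8]\times[0,1008]$. A sight line that enters the room crosses $\zeta=20$ with $\xi\leqslant8$, and ends at $\zeta\geqslant0$ with $\xi\leqslant 8+5\cdot20/483<9$. For the other corridor, exchange $\xi$ and $\zeta$. So such a point sees only reflex edges of its own corridor. If the corridor has no hole, its center is a witness.

If it has a hole, take the five witnesses
$$(u,w)=(0,0),\quad(-\tfrac12,1),\quad(-1,0),\quad(0,-1),\quad(1,-\tfrac12).$$
They lie on the boundary of the hole. What they see is contained, respectively, in the regions
$$\{u,w\geqslant0\},\quad\{w\geqslant1\},\quad\{u\leqslant-1\},\quad\{w\leqslant-1\},\quad\{u\geqslant1\}.$$
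A point in three of these regions has $u,w\geqslant1$, and no reflex edge of the corridor projects to such a point. Thus each reflex edge guards at most two of the five witnesses, and the corridor needs three guards of its own. Every other part needs one.
\end{proof}

\begin{theorem}\label{t:lowr}
For every $g\geqslant0$ and $r\geqslant7g+2$, some orthogonal prism of genus $g$ with $r$ reflex edges requires $\lfloor(r-g)/2\rfloor+1$ closed reflex edge guards.
\end{theorem}
\begin{proof}
Write $r-5g=2h+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $h\geqslant g+1$. Take $\mathcal Q(h,g,0,0,0)$ with no hole in $C_0$. If $\varepsilon=1$, remove a unit square from a corner at the free end of $C_0$ before extruding. This adds one reflex edge, which is not seen by the witnesses of the other corridors. In both cases $h+1+2g=\lfloor(r-g)/2\rfloor+1$ guards are needed.
\end{proof}

\section{Bounds in terms of $m$}\label{s:4}

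We first show that twisted contacts are the only obstacle to Conjecture~\ref{c:main} among 2-reflex polyhedra.

\begin{theorem}\label{t:untwisted}
A non-convex 2-reflex orthogonal polyhedron with $m$ edges, genus $g$ and $t$ twisted contacts is guarded by at most
$$\left\lfloor\frac{m+t}{12}+\frac g2\right\rfloor$$
open reflex edges. In particular, Conjecture~\ref{c:main} holds for it if $t=0$, as is the case when all vertices have degree~$3$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:count} and~\eqref{e:half},
$$m+t+6g\geqslant 6(N+1)+3q+6t+6o\geqslant6(N+1+q_2+t+o),$$
and Lemma~\ref{l:half} gives the bound. The crossing of a twisted contact is a vertex of degree~$4$.
\end{proof}

The prisms $\mathcal Q(h,g,0,0,0)$ have $t=0$ and attain this bound, for every $g$.

When $t$ is large, Theorem~\ref{t:untwisted} is wasteful, since it ignores that a reflex side of a twisted contact covers two bricks. We now make use of most of these contacts.

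Consider a joint that is a corner contact, and let $B$ be its parent. The joint contains one marked vertex of $B$. If the marked vertex of $B$ vertically opposite to it lies in a twisted contact, we \emph{discard} that twisted contact. The number $\delta$ of discarded contacts satisfies
\begin{equation}\label{e:delta}
\delta\leqslant q_1.
\end{equation}
The other twisted contacts are called \emph{links}. A link connects two bricks, that is, two edges of $\Gamma$. A brick has at most four links.

\begin{lemma}\label{l:twolinks}
Let $B$ be a brick with at least two links, and suppose that neither end of $B$ has degree~$1$ in $\Gamma$. Then $B$ has exactly two links. Each of them has a reflex side that covers a child $X$ of $B$ with one of the following properties:
\begin{itemize}
\item[(i)] $X$ has no links, and $B$ is its only parent;
\item[(ii)] $B$ and $X$ have a common end of degree~$2$ in $\Gamma$.
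\end{itemize}
\end{lemma}
\begin{proof}
No dummy node was attached to $B$, so $d(B)-j(B)=2$. The links take up at least two of the four marked vertices of $B$. Hence $B$ has exactly two links and two joints, it is the parent of both joints, and $j(B)=0$. In particular, the two joints have different labels. So each link $\lambda$ of $B$ contains a marked vertex vertically opposite to one of the joints. Call this joint $a$, its label $c$, and its child $X$.

Since $\lambda$ was not discarded, $a$ is primitive. Thus $F(X)$ contains a whole side $S$ of $F(B)$ through the corner $c$. The projection of $\lambda$ is a rectangle in $F(B)$ with this corner, so its two sides perpendicular to $S$ start on $S$ and meet $F(X)$ in positive length. One of them is reflex, because $\lambda$ is twisted. By Lemma~\ref{l:shaft}, it covers $X$.

If $X$ is a fork, then (i) holds. Suppose it is not. The joint $a$ lies in no chain of a junction, because $B$ has no junction and is not a fork. Nor is it a host of kind (J1), because $X$ is not a fork. So no rewiring changes its incidences, and (ii) holds.
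\end{proof}

Next we need a bound on vertex covers. Linear inequalities of this kind for triangle-free graphs are well studied (see, e.g.,~\cite{lprr}). We prove the one we need, since we also use its cases of equality. For a graph $H$ with $V$ vertices, none of them isolated, $E$ edges and $C$ components, let
$$\varphi(H)=2V+10E+9C.$$

\begin{lemma}\label{l:cover}
A simple triangle-free graph $H$ without isolated vertices has a vertex cover of size $k$ with $23k\leqslant\varphi(H)$. The inequality is strict unless every component of $H$ is a single edge or a $5$-cycle.
\end{lemma}
\begin{proof}
We use induction on the number of edges, and we may assume that $H$ is connected. A single edge has $\varphi=23$. A cycle of length $\ell\geqslant4$ has $\varphi=12\ell+9\geqslant23\lceil\ell/2\rceil$, with equality only for $\ell=5$. In all other cases, $H$ has a vertex $v$, of degree $\Delta$, of one of these kinds:
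\begin{itemize}
\item[(a)] $\Delta\geqslant2$, and $v$ has a neighbor of degree~$1$;
\item[(b)] $\Delta\geqslant3$, and $H-v$ is connected;
\item[(c)] $\Delta\geqslant3$, and $v$ lies on a cycle whose other vertices have degree~$2$.
\end{itemize}
Indeed, if there is no vertex of kind (a), all degrees are at least~$2$. List the vertices in the postorder of a spanning tree, so that every final segment of the list induces a connected graph. Let $v$ be the first vertex of degree at least~$3$. Leave $v$ along any edge, and walk on through earlier vertices until reaching $v$ or a later vertex. If some such walk returns to $v$, then (c) holds. If none does, then (b) holds.

Put $v$ in the cover, and let $H'$ be $H-v$ without its isolated vertices. If $i$ isolated vertices were dropped and $H'$ has $C'$ components, then
$$\varphi(H)-\varphi(H')=10\Delta+2+2i-9(C'-1).$$
In case (a) we have $i\geqslant1$ and $C'\leqslant \Delta-1$, so the difference is at least $\Delta+22\geqslant24$. In case (b) it is at least $32$. In case (c) we have $C'\leqslant \Delta-1$, so it is at least $\Delta+20\geqslant23$. In that case one component of $H'$ is a path with at least two edges, so the inequality for $H'$ is strict. In all three cases, induction gives a strict inequality for $H$.
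\end{proof}

\begin{theorem}\label{t:upper}
A non-convex 2-reflex orthogonal polyhedron with $m$ edges and genus $g$ is guarded by at most $\lfloor(2m+10g-1)/23\rfloor$ open reflex edges.
\end{theorem}
\begin{proof}
We place guards step by step, and delete from $\Gamma$ bricks that they cover. A brick is deleted together with its links and with any vertex that becomes isolated. At any time, let $V$, $E$ and $L$ be the numbers of remaining vertices, bricks and links. Let $C$ be the number of connected classes of remaining bricks, where two bricks are adjacent if they share a vertex or a link. We define the potential
$$\Phi=2V+10E+8L+9C.$$

\emph{The initial potential.} There are $q_2+o+\delta$ contacts that are neither joints nor links, so initially $C\leqslant1+q_2+o+\delta$. By Lemma~\ref{l:gamma},
\begin{align*}
\Phi&\leqslant 2(2N-p-q_1)+10N+8(t-\delta)+9(1+q_2+o+\delta)\\
&=14N-2p-2q_1+9q_2+8t+9o+\delta+9.
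\end{align*}
On the other hand, Lemma~\ref{l:count} gives
$$2m+10g-1\geqslant14N-2p+4q_1+4q_2+8t+10o+9.$$
Hence $2m+10g-1-\Phi\geqslant5(q_1-q_2)+(q_1-\delta)+o\geqslant0$, by~\eqref{e:half} and~\eqref{e:delta}. It remains to delete all the bricks in such a way that a step placing $k$ guards lowers $\Phi$ by at least $23k$.

\emph{Deleting one brick.} Suppose that a brick currently has $\ell$ links and $\varepsilon$ ends of degree~$1$. When it is deleted, its class is replaced by at most $2-\varepsilon+\ell$ classes. So $\Phi$ drops by at least
\begin{equation}\label{e:drop}
2\varepsilon+10+8\ell-9(1-\varepsilon+\ell)=1+11\varepsilon-\ell.
\end{equation}

\emph{The order of the steps.} The links form a multigraph on the components of $\Gamma$. We delete the links outside a spanning forest of this multigraph, which leaves $C$ unchanged and does not increase $\Phi$. We root each tree of the forest, and process the components of $\Gamma$ in postorder. The link from a component toward the root is its \emph{exit}, and its other links are its \emph{entries}. After each component is processed, the following will hold:
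\begin{quote}
Of each processed component, either nothing remains, or a single brick remains, whose only link is the exit and leads to an unprocessed component. No brick of an unprocessed component has been deleted.
\end{quote}
We process a component $K$ in two phases.

\emph{Phase 1: entries.} As long as $K$ has an entry $\lambda$, let it connect the brick $B$ of $K$ with the brick $A$ of a processed component. We place a guard on a reflex side of $\lambda$, and delete first $A$ and then $B$. Since $A$ is an isolated edge with one link, its deletion lowers $\Phi$ by at least $22$, by~\eqref{e:drop}. After that, $B$ has at most three links. If it has none, or if it has an end of degree~$1$, its deletion lowers $\Phi$ by at least~$1$, and the guard is paid for.

Otherwise, $B$ satisfied the hypothesis of Lemma~\ref{l:twolinks} from the outset. So it has just one link besides $\lambda$, and its deletion does not increase $\Phi$. We choose the reflex side of $\lambda$ given by that lemma, and also delete the child $X$ that it covers. We must check that $X$ is still present, and that its deletion lowers $\Phi$ by at least~$1$.
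\begin{itemize}
\item In case (i) of the lemma, $X$ is a brick of $K$ that never had a link. In this phase, such a brick is deleted only in the same step as one of its parents. Its only parent is $B$, so $X$ is present. By~\eqref{e:drop}, the drop is at least~$1$.
\item In case (ii), $X$ is present because $B$ had no end of degree~$1$. Once $B$ is deleted, $X$ has an end of degree~$1$, and the drop is at least $1+11-4$.
\end{itemize}

\emph{Phase 2: the remainder.} Consider each connected component $H$ of the graph formed by what is left of $K$ and by the single bricks whose links to $K$ disappeared in Phase~1. The only link that $H$ can have is the exit of $K$. By Lemma~\ref{l:gamma}, we may apply Lemma~\ref{l:cover} to $H$, and turn a vertex cover of size $k$ into at most $k$ guards that cover all its bricks.
\begin{itemize}
\item If $H$ has no link, we cover and delete it. The drop is $\varphi(H)\geqslant23k$.
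\item If $H$ has the exit and is neither a single edge nor a $5$-cycle, we also cover and delete it. Now $L$ drops by one and $C$ does not change, so the drop is $\varphi(H)-9+8\geqslant23k$, by the strict inequality of Lemma~\ref{l:cover}.
\item If $H$ has the exit and is a $5$-cycle, we use two guards to cover the four bricks that do not carry the exit, and delete these four. The drop is $2\cdot3+10\cdot4=46$.
\item If $H$ has the exit and is a single edge, we leave it.
\end{itemize}
This restores the invariant. When all components have been processed, no brick remains, so $\Phi=0$ and $\mathcal P$ is guarded.
\end{proof}

\subsection*{Lower bounds}

\begin{theorem}\label{t:lowm}
For every $g\geqslant0$ and $m\geqslant41g+265$, some 2-reflex orthogonal polyhedron of genus $g$ with exactly $m$ edges requires $\lfloor(2m+10g-1)/23\rfloor$ closed reflex edge guards.
\end{theorem}
\begin{proof}
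Write $m=12+18g+23h+j$ with $0\leqslant j\leqslant22$. Then $h\geqslant g+11$, and
$$\left\lfloor\frac{2m+10g-1}{23}\right\rfloor=2h+1+2g+\left\lfloor\frac{2j}{23}\right\rfloor.$$
If $j\leqslant11$, let $s=j$ and $b=h-j$. If $j\geqslant12$, let $s=j-11$ and $b=h+12-j$. In both cases $0\leqslant s,b\leqslant h$, and
$$12s+11b=11h+j,\qquad s+b=h+\lfloor2j/23\rfloor.$$
By~\eqref{e:Q} and Lemma~\ref{l:lower}, the polyhedron $\mathcal Q(h,g,s,b,0)$ is as required.
\end{proof}

In genus~$0$, the bound is also exact for small $m$ if we ask for \emph{at most} $m$ edges. For $m\geqslant18$, the function $\lfloor(2m-1)/23\rfloor$ starts at $1$ and increases only at $m=24$, $m=23h+12$ and $m=23h+24$, with $h\geqslant1$. At these values it is attained by $\mathcal Q(1,0,0,0,0)$, $\mathcal Q(h,0,0,h,0)$ and $\mathcal Q(h,0,1,h,0)$, respectively.

For instance, $\mathcal Q(1,0,0,1,0)$ is congruent to the union of the four boxes
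\begin{gather*}
[0,1008]\times[0,1]\times[0,8],\qquad[0,20]\times[0,1]\times[8,20],\\
[0,8]\times[0,1]\times[20,1008],\qquad[19,20]\times[0,10]\times[20,21].
\end{gather*}
It has $35$ edges and needs three reflex edge guards, whereas Conjecture~\ref{c:main} allows two.

\section{Running time}\label{s:5}

We adopt the input representation of~\cite[Section~5]{viglietta}, where it is shown that the bricks and contacts of a 2-reflex orthogonal polyhedron with $n$ vertices can be computed in $O(n\log n)$ time. Every contact has a reflex side, so there are $O(n)$ contacts and bricks. The remaining work takes linear time.

\subsection*{Building the graph: $O(n)$}

Joints, forks, junctions and links are recognized locally. The chains of the junctions have total length $O(n)$, by Lemma~\ref{l:host}. At a junction of kind (J2), the index of the host of $Y_j$ is non-decreasing in $j$, so one simultaneous scan of the two chains finds all hosts and the corresponding reflex sides. This yields $\Gamma$, and a spanning forest then gives the guards of Lemma~\ref{l:half}.

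\subsection*{Finding vertex covers: $O(n)$}

To apply Lemma~\ref{l:cover} to a connected graph, we fix one spanning tree and visit its vertices in postorder. On visiting $v$, we first remove visited vertices of kind (a), possibly including $v$, until there are none. Then we remove $v$ if it is still present and has degree at least~$3$. Removed vertices go into the cover, and isolated vertices are dropped.

When $v$ is removed by the second rule, the other visited vertices that remain have degree at most~$2$, no visited vertex is of kind (a), and the unvisited vertices induce a connected graph. The walks in the proof of Lemma~\ref{l:cover} therefore show that $v$ is of kind (b) or (c) in its component. At the end only single edges and cycles are left, and we cover them directly. With degree counters and a queue of visited vertices of kind (a), the time is linear in the size of the graph.

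\subsection*{Processing the links: $O(n)$}

Each step of Phase~1 in Theorem~\ref{t:upper} takes constant time. Phase~2 is run once for each component of $\Gamma$. It consists of one traversal of what is left, followed by the procedure above on disjoint graphs.

We return the smaller of the two guarding sets. Together with Theorems~\ref{t:lowr} and~\ref{t:lowm}, this completes the proof of Theorem~\ref{t:main}.

\section{Reflex edges in three directions}\label{s:6}

A bar forces one more guard at a cost of $11$ edges, and it creates a vertex of degree~$4$. Once vertical reflex edges are allowed, a tower does the same with $9$ edges and no such vertex.

\begin{theorem}\label{t:general}
For every $g\geqslant0$ and $h\geqslant\max\{1,g-1\}$, there is an orthogonal polyhedron of genus $g$ with $m=21h+18g+12$ edges, all of whose vertices have degree~$3$, that requires at least
$$\frac{2m+6g-3}{21}$$
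closed reflex edge guards.
\end{theorem}
\begin{proof}
Take $\mathcal Q(h,g,0,0,h)$. Its number of edges is given by~\eqref{e:Q}. By Lemma~\ref{l:lower}, it needs $2h+2g+1=(2m+6g-3)/21$ guards.
\end{proof}

For these polyhedra $(2m+10g-1)/23=42h/23+2g+1$, so each of them exceeds the bound of Theorem~\ref{t:upper}. The smallest has $33$ edges and needs three guards.

We do not know whether $2/21$ is the correct coefficient for reflex edge guards in general orthogonal polyhedra of genus~$0$. For 2-reflex polyhedra, we have not determined the worst case when the genus is so large that $m<41g+265$. Finally, Urrutia's conjecture on unrestricted edge guards holds for 2-reflex polyhedra by Remark~\ref{r:convex}, and we leave it open in general.

\end{document}
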